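\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf On the eventual periodicity of the Korteweg--de Vries equation\\ driven by a wavemaker}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Korteweg--de Vries equation on the half-line, without damping, with small
localized initial data and a small boundary datum which is periodic in time up to a transient.
For every period outside an explicit discrete set we prove that: (i) at each position the
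solution converges to a time-periodic solution; (ii) the limit depends only on the periodic
part of the boundary datum; (iii) the error is $O(t^{-3/2})$. Following the duality of Avan
and Caudrelier, we treat the time part of the Lax pair as a Lax matrix in its own right.
On a contour selected by its monodromy, the boundary values obey a problem of parabolic type.
The same method proves that the Neumann value of the cubic Schr\"odinger equation driven by a
small sine wave is asymptotically periodic, which Lenells and Fokas had found to third order
in perturbation theory.
\end{abstract}

\section{Introduction}

This paper concerns the long-time behaviour of a channel driven at one end by a periodic
wavemaker. The standard model is the Korteweg--de Vries (KdV) problem
\begin{equation}\label{kdv}
u_t+u_x+6uu_x+u_{xxx}=0\quad(x,t>0),\qquad u(x,0)=u_0(x),\qquad u(0,t)=g(t).
\end{equation}
In the experiments of Bona, Pritchard and Scott \cite{BPS}, the motion at each station of the
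channel soon became periodic, with the period of the wavemaker. The \emph{eventual periodicity
problem} asks whether the solutions of \eqref{kdv} do the same \cite{BSZ03,SWY,BF,BW}.
The difficulty is that the wavemaker can supply energy for ever. It fills a growing part of the
channel with an undamped nonlinear wave train, and one must control what this train sends back.

We answer the question for small amplitudes. Let $T$ be the period and $\omega=2\pi/T$.
We assume that no harmonic has zero group velocity, that is,
\begin{equation}\label{nonres}
\nu\notin\omega\ZZ,\qquad\text{where }\nu=\frac{2}{3\sqrt3}.
\end{equation}
Write $\br t=1+|t|$. The data are a Schwartz function $u_0$ on $[0,\infty)$, a $C^1$ function
$g$ with $g(0)=u_0(0)$, and a periodic function $G=\sum_nG_ne^{in\omega t}$. They are real and
satisfy
\begin{equation}\label{data}
\sum_n\br n|G_n|\le\eps,\qquad |g-G|+|g'-G'|\le\eps\br t^{-3/2},\qquad
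|u_0^{(j)}|\le\eps\br x^{-20}\quad(0\le j\le20).
\end{equation}
The basic example is $u_0=0$, $g=G=\frac\eps2\sin\omega t$. Our main result,
Theorem \ref{main}, gives for $\eps\le\eps_0(T)$ a $T$-periodic solution $U$, depending only on
$G$, such that $u-U=O(t^{-3/2})$ uniformly on bounded intervals of $x$. Large amplitudes and the
periods excluded by \eqref{nonres} are not covered.

The starting point is the duality of Avan and Caudrelier \cite{AC}, which builds on \cite{FNR}.
They show that any time of the hierarchy can serve as the space variable. The time part of a Lax
pair then has its own monodromy and its own phase space, on which the first $x$-derivatives of
the field are independent coordinates, and one resolvent serves both descriptions. For
\eqref{kdv} this phase space consists of the three boundary values $u,u_x,u_{xx}$. We use these
features of the duality, though not its Poisson brackets, and proceed as follows.

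\medskip\noindent{\bf Step 1} (Section \ref{dual}) {\bf The dual problem.}
We reduce \eqref{kdv} to a Riccati equation in $t$ with a spectral parameter. The two unknown
boundary values are fixed by the behaviour of its solution in that parameter.

\medskip\noindent{\bf Step 2} (Sections \ref{per} and \ref{mon}) {\bf The periodic regime.}
We construct periodic boundary values. Their monodromy gives a corrected dispersion relation,
whose value at its saddle point is exactly imaginary.

\medskip\noindent{\bf Step 3} (Sections \ref{conv} and \ref{back}) {\bf Convergence.}
On the path of steepest descent through this saddle, the Riccati equation behaves like a heat
equation on a half-line. This gives convergence at $x=0$, which the Gelfand--Levitan equation
carries to $x>0$.

\medskip
In Section \ref{examples} we recover the linear radiation condition and treat the nonlinear
Schr\"odinger (NLS) equation. The earlier work known to us falls into two groups.

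$\bullet$ \emph{Linear or damped equations.} Bona, Sun and Zhang \cite{BSZ03} proved eventual
periodicity for small data when a damping term is added to \eqref{kdv}. Without damping it was
proved for the linearized equation in \cite{SWY,BW}; see also \cite{MMH}. For \eqref{kdv} itself,
\cite{SWY} gives numerical evidence.

$\bullet$ \emph{Integrable methods.} The spectral analysis of the time part, and the global
relation between boundary values, come from the method of Fokas \cite{F}. Nonlinear evolution
equations for spectral data on the half-line appear in \cite{DMS}. For NLS with periodic
Dirichlet data, the works \cite{BIK,BKS,LF15} \emph{assume} that the Neumann value is
asymptotically periodic; the monodromy in $t$ is used in \cite{LF15} to restrict its possible
limits. Lenells and Fokas \cite{LF12} verified the assumption for a small sine wave to third order
in the amplitude.

To our knowledge, neither statement has been proved before for the undamped nonlinear equations.
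Two further ideas are borrowed: the saddle point criterion for absolute instability \cite{Br},
and the use of $\bar\partial$-extensions of non-analytic spectral data \cite{MM}.

\section{The dual Lax matrix on the boundary}\label{dual}

By \cite{BSZ02}, problem \eqref{kdv} is globally well posed in $H^s(\RR_+)$ for compatible data
$u_0\in H^s$ and $g\in H^{(7+3s)/12}_{\rm loc}$ if $1\le s\le3$, or $g\in H^{(s+1)/3}_{\rm loc}$ if
$s\ge3$. The case $s=1$ defines $u$ for the data \eqref{data}. Until the last paragraph of the
proof of Theorem \ref{main}, we assume that $g$ is smooth and compatible with $u_0$ to all orders.
All derivatives of $u$ are then bounded on each strip $0\le t\le t_1$.

The number $\eps$ is always small enough. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend
only on $T$, except in Lemma \ref{same} and Proposition \ref{global}, where they may depend on $u$
and $t_1$. We fix a smooth function $\theta$ on $[0,\infty)$, equal to $1$ near $0$ and to $0$
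on $[1,\infty)$.

The Lax pair, with spectral parameter $r$, is
\[
\psi_{xx}=(r^2/4-u)\psi,\qquad \psi_t=u_x\psi-(1+r^2+2u)\psi_x .
\]
As coordinates on the dual phase space we take
\[
g=u(0,t),\qquad a=u_x(0,t),\qquad b=(u_{xx}+u^2)(0,t).
\]
At $x=0$ the column $\Psi=(\psi,\psi_x)$ satisfies $\Psi_t=\mathcal M\Psi$, with the dual Lax
matrix
\begin{equation}\label{M}
\mathcal M=\begin{pmatrix}a&-(1+r^2+2g)\\ b-g^2-(1+r^2+2g)(r^2/4-g)&-a\end{pmatrix}.
\end{equation}
Put $w=\psi_x/\psi+r/2$ and $\Omega_0=r^3+r$. The Lax pair becomes
\begin{align}
w_x&=rw-w^2-u,\label{rx}\\
w_t+\Omega_0w&=u_{xx}+2u^2+ru_x+(1+r^2)u-2(u_x+ru)w+(1+r^2+2u)w^2.\label{rt}
\end{align}
Equation \eqref{rx} has the formal solution $\sum_{j\ge1}w_jr^{-j}$, where $w_1=u$ and
$w_{j+1}=\partial_xw_j+\sum_{l=1}^{j-1}w_lw_{j-l}$. Its first three coefficients at $x=0$ are
$g,a,b$. We denote by $w^{[n]}$ the sum of its first $n$ terms. The following classical fact is
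the form in which we use the common resolvent of \cite{AC}.

\begin{lemma}\label{same}
The formal solution of \eqref{rx} solves \eqref{rt}. Moreover, for $t\le t_1$ and
$\Re r\ge R_1$, with $R_1$ large, the equation
\begin{equation}\label{int}
w(x)=\int_0^\infty e^{-ry}(u+w^2)(x+y)\,dy
\end{equation}
has a unique solution with $|w|\le1$. It is holomorphic in $r$, solves \eqref{rx} and \eqref{rt},
and equals $w^{[3]}+O(r^{-3})$.
\end{lemma}

\begin{proof}
Let $w$ solve \eqref{rx}, and let $E$ be the left side of \eqref{rt} minus the right side.
Differentiation gives
\[
(r-2w-\partial_x)E=u_t+u_x+6uu_x+u_{xxx}=0.
\]
For a formal Laurent series in $1/r$ this forces $E=0$. For large $\Re r$, \eqref{int} is a
contraction, and its solution has bounded derivatives in $x$ and $t$. A bounded solution of
$E_x=(r-2w)E$ on the half-line vanishes, so \eqref{rt} holds. Finally $e=w-w^{[3]}$ is a bounded
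solution of $e_x=(r-w-w^{[3]})e+O(r^{-3})$, hence is $O(r^{-3})$.
\end{proof}

We shall need values of $r$ in the left half-plane, so we extend the initial value of $w$ to
$S=\{\Re r\ge0\}\cup\{\Im r\ge1/2\}$.

\begin{lemma}\label{ext}
There is a $C^1$ function $w_{\rm in}$ on $S$, holomorphic for $\Re r>0$, which for large
$\Re r$ is the value at $x=t=0$ of the solution of \eqref{int}. Outside any fixed neighbourhood
of $r=0$, the function $w_{\rm in}-w^{[15]}|_{x=t=0}$ and its first derivatives are
$O(\eps|r|^{-15})$. Moreover $\bar\partial w_{\rm in}$ is supported in $-1\le\Re r\le0$ and
\begin{equation}\label{dbar0}
|\bar\partial w_{\rm in}|\lesssim\eps|\Re r|^4|r|^{-15}.
\end{equation}
\end{lemma}

\begin{proof}
For $\Re r\ge0$ and $k>j+1$, the operator $f\mapsto\int_0^\infty y^je^{-ry}f(\cdot+y)dy$ maps
$O(\br x^{-k})$ to $O(\br x^{j+1-k})$. So at $t=0$, \eqref{int} is solved by contraction for all
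$\Re r\ge0$, with $\partial_r^jw=O(\eps\br x^{j-19})$ for $j\le5$. The remainder $e=w-w^{[15]}$
satisfies
\[
e(x)=\int_0^\infty e^{-ry}\big(f+(w+w^{[15]})e\big)(x+y)\,dy,
\]
where $f$ and its $r$-derivatives are $O(\eps|r|^{-15}\br x^{-20})$. By induction
$\partial_r^je=O(\eps|r|^{-15}\br x^{j-19})$ for $j\le5$. Now put $x=0$, and extend $e$ to
$r=\xi+iy$, $\xi<0$, as $\theta(-\xi)\sum_{j\le4}e^{(j)}(iy)\xi^j/j!$. The operator
$2\bar\partial=\partial_\xi+i\partial_y$ sends this sum to $-e^{(5)}(iy)\xi^4/24$, which gives
\eqref{dbar0}.
\end{proof}

From now on $w(t,r)$, $r\in S$, is the solution of the ordinary differential equation
\eqref{rt} at $x=0$ with initial value $w_{\rm in}(r)$, as long as it does not blow up. It is $C^1$
in $r$, and holomorphic for $\Re r>0$. In terms of $v=w-g/r$ the equation reads
\begin{equation}\label{v}
v_t+\Omega_0v=b+ra-\frac{g_t}r+N(v,a,g),\qquad N=r^2v^2-2aw+(1+2g)w^2 .
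\end{equation}
For arbitrary functions $g,a,b$, this is the Riccati form of $\Psi_t=\mathcal M\Psi$. What
distinguishes true boundary values is that $v$ stays small even where $\Re\Omega_0\to-\infty$.
This is our version of the global relation.

\begin{proposition}\label{global}
For $-\pi/4\le\arg r\le3\pi/4$ and $|r|$ large, $w(t,r)$ exists on $[0,t_1]$, and
$v=a/r^2+O(r^{-3})$ uniformly there.
\end{proposition}

\begin{proof}
For $\Re r\ge R_1$ this is Lemma \ref{same}. For $\Re r\le0$ and large $r$ in the sector, we have
$\Re\Omega_0\ge0$. By Lemma \ref{same}, $e=w-w^{[6]}$ satisfies
\[
e_t+\Omega_0e=O(1)e+O(r^2)e^2+O(r^{-4}),\qquad e(0)=O(r^{-7}).
\]
Gronwall's inequality and continuity give $e=O(r^{-4})$.

There remains a half-strip $0\le\Re r\le R_1$, $\Im r\ge R_2$. Write $w=\tilde\mu/\mu$, where
$\mu(0)=1$ and $\mu_t=(a+rg)\mu-(1+r^2+2g)\tilde\mu$. Then $(\mu,\tilde\mu)$ solves a linear
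system with coefficients of degree at most $3$ in $r$. It is therefore holomorphic in the
half-strip, continuous up to its boundary, and $O(e^{C|r|^3})$. On the two vertical sides,
$\mu_t/\mu=a-r^2v-(1+2g)w=O(1/r)$. Hence $r(\mu-1)$ and $r^3\big(\tilde\mu-(g/r+a/r^2)\mu\big)$
are bounded on the boundary, and by the Phragm\'en--Lindel\"of principle they are bounded inside.
\end{proof}

\section{From the dual monodromy to eventual periodicity}

\subsection{The periodic regime}\label{per}

The function $\Omega_0$ has a saddle point at $r=i/\sqrt3$, with value $i\nu$. We solve
$\Omega_0(r)=i\nu-\zeta^2$ by
\begin{equation}\label{rho}
r=\rho(\zeta)=\frac{2i}{\sqrt3}\cos\Big(\frac23\arccos\xi\Big),\qquad
\xi=\frac{\zeta}{(1+i)\sqrt\nu}.
\end{equation}
This function is holomorphic and injective for $\xi\notin(-\infty,-1]$, and its image contains
the closed upper half-plane. Let $\zeta_n=\sqrt{i(\nu+n\omega)}$, with the principal square root.
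By \eqref{nonres}, $\Re\zeta_n=|\zeta_n|/\sqrt2\asymp\br n^{1/2}$. Put
\[
\eta=\tfrac14\min\big(1,\min_n\Re\zeta_n\big),\qquad \Pi=\{\Re\zeta>-\eta\},\qquad
\ell=e^{i\pi/4}\RR .
\]
The following properties of $\rho$ on $\Pi$ are read off from \eqref{rho}.
\begin{itemize}
\item[(a)] $|\rho|\asymp\br\zeta^{2/3}$, the derivative $\rho'$ is bounded, and
$\rho=(i\zeta)^{2/3}(1+O(|\zeta|^{-4/3}))$ at infinity, with $\arg\rho\to\pi/3$ along $\zeta>0$.
\item[(b)] $\rho(\zeta)$ is imaginary if and only if $\zeta\in\ell$.
\item[(c)] $\Im\rho>0$ for $\Re\zeta\ge0$, and $\Im\rho\ge1/\sqrt3$ for
$\pi/4\le\arg\zeta\le\pi/2$.
\end{itemize}
For (c), note that $\Re\arccos\xi<3\pi/4$ in the first region and $\Re\arccos\xi\le\pi/2$ in the
second.

For $F=\sum F_n(\zeta)e^{in\omega t}$ with $F_n$ holomorphic in $\Pi$, let
$|F|_j=\sum_n\sup_\Pi|r|^j|F_n|$, where $r=\rho(\zeta)$.

\begin{proposition}\label{periodic}
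Equation \eqref{v} with $g=G$ has a $T$-periodic solution $(v,a,b)=(V,A,B)$, where $A,B$ are real
functions of $t$ alone, $V$ is holomorphic in $\Pi$, and $|V|_2+|A|_0+|B|_0\lesssim\eps$. It is the
only such solution in a fixed small ball, and it depends real-analytically on $G$.
\end{proposition}

\begin{proof}
Consider first $V_t+\Omega_0V=B+rA+F$ with $|F|_1<\infty$, that is,
\[
(\zeta_n^2-\zeta^2)V_n=B_n+rA_n+F_n .
\]
Let $r_n=\rho(\zeta_n)$. The $V_n$ are holomorphic and $A,B$ are real exactly when, for all $n$,
\begin{equation}\label{AB}
B_n+r_nA_n=-F_n(\zeta_n),\qquad B_n+\overline{r_{-n}}A_n=-\overline{F_{-n}(\zeta_{-n})}.
\end{equation}
By (a) and (c), $\Im r_n\gtrsim1$ and $|r_n|\asymp|r_{-n}|$. So \eqref{AB} has a unique solution,
and
\[
|r_nA_n|+|B_n|\lesssim f_n:=\sup|rF_n|+\sup|rF_{-n}|.
\]
On $\Pi$, outside the disc $|\zeta-\zeta_n|<|\zeta_n|/2$, we have
$|\zeta_n^2-\zeta^2|\gtrsim\br\zeta^2\asymp|r|^3$, hence $|r^2V_n|\lesssim f_n$. The disc lies in
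$\Pi$, and the maximum principle gives the same bound inside it. Thus
$|V|_2+|A|_0+|B|_0\lesssim|F|_1$.

Now take $F=-G_t/r+N(V,A,G)$. Since $|F\tilde F|_{j+l}\le|F|_j|\tilde F|_l$, the map $N$ is a
continuous polynomial with values in the space normed by $|\cdot|_1$, and has no terms of degree
below $2$. The analytic implicit function theorem completes the proof.
\end{proof}

\subsection{The monodromy and its saddle point}\label{mon}

Let $W=V+G/r$. Expanding about the periodic solution gives
$N(V+\delta,A,G)-N(V,A,G)=-P\delta+Q\delta^2$, where
\[
P=2A-2r^2V-2(1+2G)W=O(\eps),\qquad Q=1+r^2+2G.
\]
Let $P_0$ be the mean of $P$ over a period, and define the corrected dispersion relation
\[
\Omega=\Omega_0+P_0 .
\]
A negative real part of $\Omega$ at its saddle point, however small, would produce exponential
growth in the estimates below. The dual Lax matrix rules this out.

\begin{proposition}\label{saddle}
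There are a real number $\nu_*=\nu+O(\eps)$ and a conformal change of variable $z=\zeta+O(\eps)$,
which preserves the line $\ell$ and whose image contains $\{\Re z\ge-\eta/4\}$, such that
\[
\Omega=i\nu_*-z^2 .
\]
\end{proposition}

\begin{proof}
Form the matrix \eqref{M} with the entries $G,A,B$. The vector
$(1,W-r/2)\exp\frac12\int_0^t(\Omega_0+P)$ solves $\Psi_t=\mathcal M\Psi$. Since $\mathcal M$ is
traceless, its monodromy has trace $2\cosh(T\Omega/2)$. For $\zeta\in\ell$ the number $r^2$ is
real, so $\mathcal M$ is real, and
\[
\sinh\big(\tfrac T2\Re\Omega\big)\,\sin\big(\tfrac T2\Im\Omega\big)=0 .
\]
Near $\zeta=0$ the sine does not vanish, by \eqref{nonres}. Hence $\Re\Omega=0$ on a segment of
$\ell$, and by analyticity on all of $\ell\cap\Pi$.

The real function $-i\Omega(e^{i\pi/4}y)$ has derivative $-2y+O(\eps)$ near $y=0$. So $\Omega$ has
a critical point $\zeta_*=O(\eps)$ on $\ell$, with an imaginary value $i\nu_*$. By Taylor's formula
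and Cauchy's estimates for $P_0$,
\[
i\nu_*-\Omega=(\zeta-\zeta_*)^2(1+k(\zeta)),\qquad k=O(\eps/\br\zeta)\quad
\text{for }\Re\zeta\ge-3\eta/4,
\]
and $k$ is real on $\ell$. Put $z=(\zeta-\zeta_*)\sqrt{1+k}$. Then $z=\zeta+O(\eps)$, and
$dz/d\zeta=1+O(\eps)$ for $\Re\zeta\ge-\eta/2$. So $z$ is injective on this half-plane, and
Rouch\'e's theorem gives the claim about its image.
\end{proof}

We now regard $r$ as a function of $z$ and work on $H=\{\Re z\ge0\}$. Properties (a) and (b) hold
for $r(z)$, since $r=\rho(z)+O(\eps)$ and $r^3+r=-z^2+O(1)$. In particular, $\Re r<0$ in $H$
exactly when $\arg z>\pi/4$. In that sector $\Im r\ge1/2$ by (c), so $r(H)\subset S$. In the same
sector
\begin{equation}\label{stable}
|\Re r|^2\lesssim\operatorname{dist}(z,\ell)^2\le-\Re z^2=\Re\Omega .
\end{equation}

\subsection{Convergence on the boundary}\label{conv}

For functions on $H$, not necessarily holomorphic, we use
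\begin{align*}
\|F\|_j&=\sup_H|r|^j|F|+\sup_{0<|s|\le1}\frac{|F(is)-F(0)|}{|s|},\\
[h]_t&=\|h(t)\|_2+\br t^{3/2}\sup_H\,\min(1,|z|^2)\,|r|^2|h(t)| .
\end{align*}
Note that $\|F\tilde F\|_{j+l}\lesssim\|F\|_j\|\tilde F\|_l$. We start with a linear estimate.
The functions $\alpha,\beta$ in it are not data: holomorphy determines them.

\begin{proposition}\label{linear}
Let $\alpha,\beta$ be real continuous functions on $[0,t_*]$. Let $h,F$ be continuous on
$[0,t_*]\times H$ and holomorphic for $\Re z>0$, with $r^2h$ bounded. Suppose that
\[
h_t+\Omega h=\beta+r\alpha+F,\qquad h(0)=0,\qquad \|F(t)\|_1\le M\br t^{-3/2}.
\]
Then $\br t^{3/2}(|\alpha|+|\beta|)+[h]_t\lesssim M$ on $[0,t_*]$, with a constant independent
of $t_*$.
\end{proposition}

\begin{proof}
Call a kernel \emph{admissible} if it is $O(\min(t^{-2/3},t^{-3/2}))$. Convolution with an
admissible kernel preserves the bound $O(\br t^{-3/2})$.

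\emph{Estimate of $\alpha,\beta$.} Extend $\alpha,\beta,F$ by zero for $t>t_*$, and denote the
Laplace transform in $t$ by a hat. Let $z_p=\sqrt{p+i\nu_*}$, so that $\Omega(z_p)=-p$, and put
$r_+(p)=r(z_p)$ and $r_-(p)=\overline{r_+(\bar p)}$. For $\Re p>0$, Cauchy's formula at the points
$\pm z_p$ gives
\[
F(\tau,z_p)=\frac i\pi\int_\RR\frac{sF(\tau,is)}{z_p^2+s^2}\,ds .
\]
Hence $\hat F(p,z_p)=\hat J(p)$, where
\[
J(t)=\frac i\pi\int_0^t\!\!\int_\RR s\,e^{-(i\nu_*+s^2)(t-\tau)}F(\tau,is)\,ds\,d\tau .
\]
Since $|r|\asymp\br s^{2/3}$, the inner integral is $O(\|F(\tau)\|_1(t-\tau)^{-2/3})$. It is
unchanged if $F(\tau,0)$ is subtracted from $F(\tau,is)$, so it is also
$O(\|F(\tau)\|_1(t-\tau)^{-3/2})$. Thus $|J|\lesssim M\br t^{-3/2}$.

Integrating the equation at $z=z_p$ gives
$\hat\beta+r_+\hat\alpha+\hat J=e^{-pt_*}h(t_*,z_p)$. Since $\alpha,\beta$ are real, conjugation
gives a second relation, with $r_-$ and $\bar J$. Let $I=J-\bar J$. Up to terms
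$O(e^{-t_*\Re p})$, we obtain
\begin{equation}\label{solve}
\hat\alpha=-k_1\hat I,\qquad\hat\beta=-\hat J+k_2\hat I,\qquad
k_1=\frac1{r_+-r_-},\quad k_2=\frac{r_+}{r_+-r_-},
\end{equation}
provided that $k_1,k_2$ are bounded, which we now check.

The functions $r_\pm$ are holomorphic in the plane cut along $\pm i\nu_*+(-\infty,0]$. There
\[
\Im(r_+-r_-)=\Im r_+(p)+\Im r_+(\bar p)\gtrsim\br p^{1/3}.
\]
For large $p$ this follows from (a), because one of $z_p,z_{\bar p}$ lies in the first quadrant.
For the remaining $p$ it follows from (c) and the smallness of $\eps$. So $k_1,k_2$ are bounded in
the cut plane.

For large $p$ with $|\arg p|\le3\pi/4$, (a) shows that each $k_j$ is a constant plus
$O(|p|^{-1/3})$. Its inverse transform is therefore a multiple of the Dirac mass plus a kernel.
For $t\le1$, integration along $|\arg(p-C/t)|=3\pi/4$ bounds the kernel by $O(t^{-2/3})$. For
$t\ge1$ we wrap the contour around the cuts. The jumps are $O(|p\mp i\nu_*|^{1/2})$, which gives
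$O(t^{-3/2})$. So the kernels are admissible. By the Paley--Wiener theorem, the terms omitted in
\eqref{solve} do not contribute on $[0,t_*)$. Hence $|\alpha|+|\beta|\lesssim M\br t^{-3/2}$.

\emph{Estimate of $h$.} Let $f=e^{i\nu_*t}(\beta+r\alpha+F)$ and $\tilde h=e^{i\nu_*t}h$. Then
\[
\tilde h(t,is)=\int_0^te^{-s^2(t-\tau)}f(\tau,is)\,d\tau,\qquad
\|f(\tau)\|_{-1}\lesssim M\br\tau^{-3/2}.
\]
For $|s|\ge1$ we have $s^2\asymp|r|^3$, so $|h|\lesssim M|r|^{-2}\br t^{-3/2}$. For $|s|\le1$ write
$\tilde h(t,is)=\tilde h(t,0)e^{-s^2t}+E$. Splitting the integral at $\tau=t/2$, we get
\[
|E|\lesssim M\int_0^te^{-s^2(t-\tau)}\,\frac{|s|+\min(1,s^2\tau)}{\br\tau^{3/2}}\,d\tau
\lesssim M\min\Big(|s|,\frac{\br t^{-1/2}}{1+s^2t}\Big).
\]
Since $h=O(|z|^{-4/3})$ in $H$, Cauchy's theorem gives $\int_\RR\tilde h(t,is)\,ds=0$. Therefore
$|\tilde h(t,0)|\br t^{-1/2}\lesssim M\br t^{-1}$, that is,
$|\tilde h(t,0)|\lesssim M\br t^{-1/2}$. For $|s|\le1$ it follows that
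\[
|h(t,is)|\lesssim M,\qquad |h(t,is)-h(t,0)|\lesssim M|s|,\qquad
s^2|h(t,is)|\lesssim M\br t^{-3/2}.
\]
The maximum principle, applied to the bounded functions $r^2h$ and $z^2r^2h/(1+z)^2$, completes
the proof.
\end{proof}

We return to the nonlinear problem and set
\[
\delta=v-V,\qquad\alpha=a-A,\qquad\beta=b-B,\qquad\gamma=g-G .
\]
Subtracting the two versions of \eqref{v} gives
\begin{gather}
\delta_t+\Omega\delta=\Sigma+(P_0-P)\delta+Q\delta^2,\label{delta}\\
\Sigma=\beta+r\alpha-\frac{\gamma_t}r-2\alpha w-\frac{2A\gamma}r+2\gamma w^2
+(1+2G)\frac\gamma r\Big(2w-\frac\gamma r\Big),\label{Sigma}
\end{gather}
where $w=W+\delta+\gamma/r$. We can now prove the central estimate.

\begin{theorem}\label{boundary}
The function $w$ exists on $H$ for all $t\ge0$, and
\[
\br t^{3/2}\big(|a-A|+|b-B|\big)+[\delta]_t\lesssim\eps .
\]
\end{theorem}

\begin{proof}
Let $D(t_*)$ be the supremum of the left side over $[0,t_*]$. By Proposition \ref{global} and
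compactness, $w$ exists on all of $H$ during a maximal time interval, which can end only if $w$
becomes unbounded. On this interval $D$ is finite and continuous, because $r^2v\to a$ uniformly as
$z\to\infty$. Lemma \ref{ext} gives $D(0)\lesssim\eps$. It is therefore enough to prove
\begin{equation}\label{boot}
D\lesssim\eps+D^2
\end{equation}
whenever $D=D(t_*)$ is below a small constant. We do so in three steps.

\medskip\noindent{\bf First step: normal form at the saddle.}
The last two terms of \eqref{delta} decay too slowly near $z=0$, and we remove them there.
Let $\Phi=\int_0^t(P-P_0)$, which is periodic and $O(\eps)$. For small $|z|$ we have
$e^{T\Omega}\ne1$, so
\[
Y_t=(\Omega_0+P)Y+Q
\]
has a unique periodic solution $Y=O(1)$, holomorphic in $z$. Define $\tilde\Phi$ as $(1+z)^{-4}$
times the Taylor polynomial of degree $2$ of $(1+z)^4\Phi$ at $z=0$, and define $\tilde Y$ from $Y$
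in the same way. Then $\tilde\Phi=O(\eps\br z^{-2})$ and $\tilde Y=O(\br z^{-2})$ on $H$, and
likewise for their time derivatives. Put
\[
h=\frac{e^{\tilde\Phi}\delta}{1+\tilde Y\delta},\qquad
\Theta=\frac{\partial h}{\partial\delta}=\frac{e^{\tilde\Phi}}{(1+\tilde Y\delta)^2}.
\]
We have $[h]_t\asymp[\delta]_t$ and $\|\Theta-1\|_2\lesssim\eps+D$. Equation \eqref{delta} becomes
\begin{gather}
h_t+\Omega h=\Theta\,(\Sigma+e_1\delta+e_2\delta^2),\label{h}\\
e_1=\tilde\Phi_t-\Phi_t,\qquad e_2=Q+(\Omega+\tilde\Phi_t)\tilde Y-\tilde Y_t .\notag
\end{gather}
Both coefficients would vanish if $\tilde\Phi,\tilde Y$ were replaced by $\Phi,Y$. Hence
\[
|e_1|\lesssim\eps\min(1,|z|^3),\qquad|e_2|\lesssim|r|^2\min(1,|z|^3).
\]
The second term of $[\delta]_t$ now gives
$\|e_1\delta+e_2\delta^2\|_1\lesssim(\eps+D)D\br t^{-3/2}$. Since $\|w\|_1\lesssim\eps+D$,
formula \eqref{Sigma} gives
\[
\|\Sigma\|_{-1}\lesssim(\eps+D)\br t^{-3/2},\qquad
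\|\Sigma-\beta-r\alpha\|_1\lesssim(\eps+D^2)\br t^{-3/2}.
\]
Altogether,
\begin{equation}\label{source}
\|h_t+\Omega h-\beta-r\alpha\|_1\lesssim(\eps+D^2)\br t^{-3/2}.
\end{equation}

\noindent{\bf Second step: the initial value.}
Let $h^\flat=\theta(t)\big(h(0)+V(0)-V(t)\big)$. By Lemma \ref{ext} and the decay of
$\tilde\Phi,\tilde Y$,
\[
h(0)+V(0)=a(0)r^{-2}+b(0)r^{-3}+O(\eps|r|^{-4}),
\]
and this function has $C^1$ norm $O(\eps)$ near $z=0$. Using $\Omega=r^3+O(r)$ and the equation
for $V$, we obtain
\[
h^\flat_t+\Omega h^\flat=\theta\,(b(0)-B)+r\,\theta\,(a(0)-A)+F^\flat,\qquad
\|F^\flat\|_1+[h^\flat]_t\lesssim\eps .
\]
All these terms vanish for $t\ge1$, and $h-h^\flat$ vanishes at $t=0$.

\medskip\noindent{\bf Third step: holomorphy.}
The right side of \eqref{h} is a holomorphic function of $z$ and $h$. Its derivative in $h$ is
\[
e_1+2e_2\delta+\partial_\delta\Sigma-\frac{2\tilde Y}{1+\tilde Y\delta}
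(\Sigma+e_1\delta+e_2\delta^2)=e_1+O(\br t^{-3/2}).
\]
So $(\partial_t+\Omega)\bar\partial h=\big(e_1+O(\br t^{-3/2})\big)\bar\partial h$. The primitive
$\tilde\Phi-\Phi$ of $e_1$ is bounded. With \eqref{dbar0} and \eqref{stable}, this gives
\[
|\bar\partial h|\lesssim|\bar\partial w_{\rm in}|\,e^{-t\Re\Omega}
\lesssim\eps|z|\br z^{-10}\br t^{-3/2}.
\]
Hence $\phi=(1+z)^4\bar\partial(h-h^\flat)$ and $\phi_t$ are $O(\eps|z|\br z^{-4}\br t^{-3/2})$.
Let
\[
h^\sharp(t,z)=\frac{1}{\pi(1+z)^4}\iint_H\frac{\phi(t,z')}{z-z'}\,d^2z' .
\]
The integral, its time derivative, and their difference quotients at $z=0$ are
$O(\eps\br t^{-3/2})$. Therefore
\[
[h^\sharp]_t+\br t^{3/2}\|h^\sharp_t+\Omega h^\sharp\|_1\lesssim\eps .
\]
The function $h-h^\flat-h^\sharp$ is holomorphic for $\Re z>0$, and so is its image under
$\partial_t+\Omega$. It vanishes at $t=0$. By \eqref{source}, Proposition \ref{linear} applies to
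it with $M\lesssim\eps+D^2$ and with the real functions $\alpha-\theta\,(a(0)-A)$ and
$\beta-\theta\,(b(0)-B)$. This proves \eqref{boot}.
\end{proof}

\subsection{Back to the space variable}\label{back}

At each time, $w$ is also the spectral datum of the space part of the Lax pair. To use this we
need it in the right half-plane.

\begin{lemma}\label{quadrant}
There is $R=R(T)\ge1$ such that, for $|r|\ge R$ and $0\le\arg r\le\pi/2$, the function $V$ is
defined, $w$ exists for all $t$, and $|v-V|\lesssim\eps|r|^{-2}\br t^{-3/2}$.
\end{lemma}

\begin{proof}
For such $r$, \eqref{rho} gives $\zeta=-ir^{3/2}(1+O(r^{-2}))$, so $\Re\zeta\ge-CR^{-1/2}$. For
large $R$ we thus have $\Re z\ge-\eta/4$ and $|z|\ge1$. If $\Re z\ge0$, Theorem \ref{boundary}
applies. Otherwise $\Re\Omega\ge|z|^2/2\gtrsim|r|^3$. Let
$y(t)=\sup_{\tau\le t}\br\tau^{3/2}|r|^2|\delta(\tau)|$. Duhamel's formula for \eqref{delta} and the
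bounds on $\alpha,\beta$ give $y\lesssim\eps+y^2$ as long as $y\le1$. Since $y(0)\lesssim\eps$, we
have $y\lesssim\eps$ for all $t$.
\end{proof}

We recall the Gelfand--Levitan theory \cite{GL}, written in terms of Simon's $A$-function
\cite{S,GS,R}, which is $-\mathcal A$ below. Let $u$ be real, bounded and continuous on
$[0,\infty)$. Let $m$ and $\varrho$ be the Weyl function and the spectral measure of
$-\partial_x^2-u$ with the Dirichlet condition. Suppose that
\begin{equation}\label{Afun}
m(-r^2/4)+\frac r2=\int_0^\infty e^{-ry}\mathcal A(y)\,dy
\end{equation}
for large $r$, with $\mathcal A$ continuous, and put
$\mathcal F(x,y)=\frac12\int_{|x-y|/2}^{(x+y)/2}\mathcal A$. Then for $f\in L^2(0,x)$
\begin{equation}\label{pos}
\big(f,(1+\mathcal F)f\big)=\int\Big|\int_0^xf(y)\frac{\sin\sqrt\lambda y}{\sqrt\lambda}\,dy\Big|^2
d\varrho(\lambda),
\end{equation}
and $u$ is recovered from
\begin{equation}\label{GL}
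K(x,y)+\mathcal F(x,y)+\int_0^xK(x,s)\mathcal F(s,y)\,ds=0\quad(0\le y\le x),\qquad
u=-2\frac d{dx}K(x,x).
\end{equation}

\begin{theorem}[Eventual periodicity]\label{main}
Let $T$ satisfy \eqref{nonres}. There is $\eps_0(T)>0$ such that the following holds for all data
satisfying \eqref{data} with $\eps\le\eps_0$. There is a continuous function $U$ on
$[0,\infty)\times\RR$, $T$-periodic in $t$ and depending only on $G$, such that the solution of
\eqref{kdv} satisfies
\begin{equation}\label{final}
\sup_{0\le x\le L}|u(x,t)-U(x,t)|\le C(T,L)\,\eps\,(1+t)^{-3/2}\qquad(L>0,\ t\ge0).
\end{equation}
The function $U$ solves the KdV equation for $x>0$ in the sense of distributions, and
$U(0,t)=G(t)$.
\end{theorem}

\begin{proof}
By Lemma \ref{quadrant} and reflection in the real axis, $v(t,\cdot)$ is continuous on
$\{\Re r\ge0,\ |r|\ge R\}$, holomorphic inside, and $O(\eps|r|^{-2})$. For large $\Re r$, the
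solution of \eqref{int} gives the square integrable function $\psi=\exp\int_0^x(w-r/2)$. So
$w(t,r)-r/2=m(-r^2/4)$ for the potential $u(\cdot,t)$, and this identity extends by analytic
continuation. Laplace inversion gives \eqref{Afun} with
\[
\mathcal A(y,t)=g(t)+\frac1\pi\Re\int_0^\infty e^{(R+i\xi)y}\,v(t,R+i\xi)\,d\xi .
\]
Define $\mathcal A_G$ by the same formula with $G,V$. It is $T$-periodic and depends only on $G$,
and
\begin{equation}\label{Aconv}
|\mathcal A_G|\lesssim\eps e^{Ry},\qquad
|\mathcal A-\mathcal A_G|\lesssim\eps e^{Ry}\br t^{-3/2}.
\end{equation}

Next we bound $(1+\mathcal F)^{-1}$ uniformly in $t$. Taking $r=-2ik$ gives
$\Im m(k^2+i0)\ge k/2$ for $k\ge R/2$. By \eqref{pos}, for $x\le L$,
\[
\big(f,(1+\mathcal F)f\big)\ge\frac1\pi\int_{R/2}^\infty\Big|\int_0^xf(y)\sin ky\,dy\Big|^2dk
\ge c_L\|f\|_{L^2}^2 .
\]
Here $c_L>0$, because the normalized sine transform from $L^2(0,L)$ to $L^2(0,R/2)$ has norm less
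than $1$. Indeed it is compact, and a nonzero entire function cannot vanish on $(R/2,\infty)$.
The identity $(1+\mathcal F)^{-1}=1-\mathcal F(1+\mathcal F)^{-1}$ then bounds the inverse on
$C[0,x]$ as well.

Equation \eqref{GL} and its derivatives read
\begin{gather*}
K(x,\cdot)=-(1+\mathcal F)^{-1}\mathcal F(x,\cdot),\qquad
\partial_xK(x,\cdot)=-(1+\mathcal F)^{-1}\big(\partial_x\mathcal F(x,\cdot)
+K(x,x)\mathcal F(x,\cdot)\big),\\
\partial_yK(x,y)=-\partial_y\mathcal F(x,y)-\int_0^xK(x,s)\,\partial_y\mathcal F(s,y)\,ds .
\end{gather*}
The kernel $\mathcal F$ and its first derivatives are linear in $\mathcal A$, and bounded in terms
of $\sup_{[0,L]}|\mathcal A|$. By the resolvent identity,
\[
\sup_{[0,L]}|u-\tilde u|\le C(T,L)\sup_{[0,L]}|\mathcal A-\tilde{\mathcal A}|
\]
for any two time slices $u,\tilde u$ of any two of the solutions under consideration. With
\eqref{Aconv}, this shows that $u(x,t+nT)$ converges locally uniformly as $n\to\infty$, that the
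limit $U$ depends only on $G$, and that \eqref{final} holds. The equation and the boundary
condition pass to the limit.

Finally let $g$ be only $C^1$. Choose smooth functions $g_l\to g$ in $H^1_{\rm loc}$, compatible
with $u_0$ to all orders, which satisfy \eqref{data} with $C\eps$ in place of $\eps$. This is
possible because compatibility requires only $g_l'(0)=O(\eps)$ of the first derivative. By
\cite{BSZ02} the solutions converge in $H^1(\RR_+)$ at each time. They satisfy \eqref{final} with
the same $U$, hence so does $u$.
\end{proof}

\section{Examples}\label{examples}

\subsection{Recovering the linear radiation condition}

The numbers $r_n$ and $\overline{r_{-n}}$ are two roots of $r^3+r+in\omega=0$. Let $\lambda_n$ be
the third. To first order $F_n=-in\omega G_n/r$, and \eqref{AB} gives
\[
A_n=\lambda_nG_n+O(\eps^2),\qquad B_n=\lambda_n^2G_n+O(\eps^2).
\]
These are the boundary values of $\sum G_ne^{\lambda_nx+in\omega t}$. For $|n\omega|>\nu$ we have
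$\Re\lambda_n<0$, and the mode is evanescent. For $|n\omega|<\nu$ we have $\lambda_n=ik$ with
$3k^2<1$, and the mode has positive group velocity. This is the linear radiation condition,
cf.\ \cite{MMH}. By Proposition \ref{periodic} it is the first term of a convergent series.

\subsection{A second equation: NLS}

Let $\sigma=\pm1$, and let $\nu$ now be any real number outside $\omega\ZZ$. Constants may depend
on $T$ and $\nu$. Consider
\begin{equation}\label{nls}
iq_t+q_{xx}=2\sigma|q|^2q\quad(x,t>0),\qquad q(x,0)=u_0(x),\qquad q(0,t)=e^{i\nu t}g(t).
\end{equation}
For both signs this problem is globally well posed in $H^1(\RR_+)$ for compatible data in
$H^1\times H^1_{\rm loc}$ \cite{BSZ18}. The sine wave of \cite{LF12} is the case $\nu=1$,
$\omega=2$, with $g$ a multiple of $1-e^{-2it}$.

\begin{theorem}\label{NLS}
For complex data satisfying \eqref{data} with $\eps\le\eps_0(T,\nu)$, there is a continuous
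$T$-periodic function $A$, depending only on $G$ and real-analytically so, such that for almost
every $t$
\[
|q_x(0,t)-e^{i\nu t}A(t)|\lesssim\eps(1+t)^{-3/2}.
\]
\end{theorem}

\begin{proof}
Assume first that the data are smooth and compatible to all orders. Differentiating the equation
in $t$ shows that $q$ is then smooth, with bounded derivatives on each strip. The Riccati form of
the Lax pair is
\[
w_x=rw-q+\sigma\bar qw^2,\qquad
w_t=i\big[(r^2-2\sigma|q|^2)w-(rq+q_x)+\sigma(r\bar q-\bar q_x)w^2\big].
\]
At $x=0$ write $q_x=e^{i\nu t}a$ and replace $w$ by $e^{i\nu t}w$. With $c=e^{-i\pi/4}$, put
\[
r=c\zeta,\qquad\Omega_0=i\nu-\zeta^2,\qquad v=w-\frac g{r+c},\qquad b=-i(a+cg).
\]
Equation \eqref{v} is replaced by
\[
v_t+\Omega_0v=b-\frac{g_t+(i\nu-1)g}{r+c}-2i\sigma|g|^2w+i\sigma(r\bar g-\bar a)w^2 .
\]
It has the same structure, with one complex unknown $b$ in place of $b+ra$. In all norms we
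replace the weight $|r|$ by $\br\zeta$. The proofs up to Theorem \ref{boundary} then apply with the
following changes.
\begin{enumerate}
\item In \eqref{int}, $u+w^2$ becomes $q-\sigma\bar qw^2$. In Lemma \ref{ext} we take
$S=\{\Re r\ge0\}\cup\{\Im r\le1/2\}$ and re-expand $w^{[15]}$ in powers of $1/(r+c)$, so that the
estimates hold at $r=0$ too.
\item Proposition \ref{global} holds for $-\pi\le\arg r\le\pi/3$, in the form
$w=g/r+a/r^2+O(r^{-3})$. Indeed $\Re\Omega_0\ge0$ in the third quadrant, the half-strip points
downwards, and $\mu_t/\mu=i\sigma|g|^2-i\sigma(r\bar g-\bar a)w=O(1/r)$ on its sides.
\item The system \eqref{AB} becomes $B_n=-F_n(\zeta_n)$, and $A=iB-cG$.
\item Now $Q=i\sigma(r\bar G-\bar A)$ and $P=2i\sigma|G|^2-2QW=O(\eps)$. The dual Lax matrix is
\[
\mathcal M=\begin{pmatrix}d&-i(rG+A)\\-i\sigma(r\bar G-\bar A)&-d\end{pmatrix},\qquad
d=\tfrac i2(r^2-\nu-2\sigma|G|^2),
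\]
with the Floquet solution $(W,1)\exp\frac12\int_0^t(\Omega_0+P)$. For imaginary $r$ it lies in
$su(1,1)$ or $su(2)$, so its monodromy has real trace. Proposition \ref{saddle} follows with
$\ell=e^{-i\pi/4}\RR$. The part of $H$ where $\Re r<0$ is $\arg z<-\pi/4$, and \eqref{stable}
holds there.
\item In Proposition \ref{linear} the term $r\alpha$ is absent, $\beta$ is complex, and
\eqref{solve} is simply $\beta=-J$. The inner integral in $J$ is
$O(\|F\|_1(t-\tau)^{-1/2})$ for short times, and $|h|\lesssim Ms^{-2}\br t^{-3/2}$ for $|s|\ge1$.
\item In Theorem \ref{boundary} we have $\|\Sigma-\beta\|_1\lesssim(\eps+D^2)\br t^{-3/2}$, because
$a-A=i\beta-c\gamma$. In its second step, $\Omega\,(h(0)+V(0))=b(0)+O(\eps/\br z)$.
\end{enumerate}
We obtain $|b-B|\lesssim\eps\br t^{-3/2}$, which is the claim. For $C^1$ data we approximate $g$ as
before. The solutions converge in $C([0,t_1];H^1)$. By the equation, the traces $q_x(0,\cdot)$
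converge as distributions, and the bound passes to the limit.
\end{proof}

\noindent{\bf Remark:} For constant $G$ the periodic solution is explicit. If $\nu>0$, let
$\kappa=\sqrt{\nu+\sigma|G|^2}$. If $\nu<0$, let $k=\sqrt{-\nu-2\sigma|G|^2}$. By substitution and
uniqueness one finds, respectively,
\[
A=-\kappa G,\quad W=\frac G{r+\kappa};\qquad\qquad
A=ikG,\quad W=\frac{2G}{r-ik+\sqrt{(r-ik)^2+4\sigma|G|^2}}.
\]
For $\sigma=-1$ these are the limiting Neumann values assumed in \cite{BKS} and \cite{BIK}.
Theorem \ref{NLS} shows that, at small amplitude, the solution does tend to them.

\section{Discussion and conclusion}

The proof never estimates the wave train far from the wavemaker. It takes place in the dual phase
space, where the absence of persistent incoming waves becomes holomorphy in a half-plane. The
stability of the periodic regime then rests on one exact fact, the reality of the trace of the
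dual monodromy.

Two cases remain open. The first is $\nu\in\omega\ZZ$. Condition \eqref{nonres} keeps the points
$\zeta_n$ away from the contour, gives $\Re\Omega=0$ at the saddle, and provides the function $Y$,
so this case needs a different local model. The second is large amplitude. There the statement
itself may have to change, since modulation theory and numerics \cite{MS} indicate that even a
constant boundary datum can keep generating oscillations near the boundary.

\end{document}
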